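\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\lh}{\widehat{\mathfrak{l}}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Ob}{\overline{\mathbb{O}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sI}{\mathsf{I}}
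\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ot}{\otimes}
\newcommand{\cd}{\check{\delta}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Deformed double current algebras and Kleinian singularities]{Deformed double current algebras and Kleinian singularities in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a simple Lie algebra of rank at least two and let $\Ga$ be any finite subgroup of $SL_2(\C)$, acting on $\g$ by arbitrary automorphisms. We construct a Lie theoretical analog of a symplectic reflection algebra for the pair $(\g,\Ga)$. It is a nontrivial filtered deformation, with the PBW property, of the enveloping algebra of the $\Ga$-fixed part of the universal central extension of $\g[u,v]$. It interpolates quantizations of moduli spaces of instantons on the orbifold $\C^2/\Ga$. We also determine the coordinate rings of these spaces in a stable range.
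\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symplectic reflection algebra \cite{EG} can be attached to every finite group of symplectic matrices. The counterparts of these algebras in Lie theory, the deformed double current algebras, should depend on a simple Lie algebra $\g$ and a finite group $\Ga\subset SL_2(\C)$, but they have been constructed only for special pairs. Guay, Hernandez and Loktev \cite{GHL} studied the undeformed objects in type $A$, namely $\mathfrak{sl}_n(\C[u,v]\rtimes\Ga)$, $\mathfrak{sl}_n(\C[u,v]^\Ga)$ and their central extensions. They were motivated by the deformations, and they named non-cyclic groups and other semisimple Lie algebras as further directions.

In type $A$, deformations were introduced by Guay \cite{Gu1,Gu2}. They can be realized as large rank limits of symplectic reflection algebras or of quantized ADHM spaces: see Costello \cite{Co}, Etingof, Kalinov and Rains \cite{EKR}, and \cite{Kn,GRZ}. For trivial $\Ga$ and $\g$ of rank at least three, there are presentations by generators and relations, studied by Guay and Yang \cite{GY}. For cyclic $\Ga$ and simply laced $\g$, related algebras come from Coulomb branches of affine quivers \cite{BFN2}. Each of these approaches uses either the matrix nature of $\g$ or a torus of $SL_2$ commuting with $\Ga$. For $E_8$ and the binary icosahedral group, for instance, we know of no earlier candidate.

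We construct the deformation for every $\g$ of rank at least two, every $\Ga$ and every action of $\Ga$ on $\g$, inner or not. We prove the PBW property, compute the quadratic term of the relations and show that it cannot be removed (theorem \ref{main}). The construction has a geometric side. There is a sequence of conical symplectic singularities $M_d$ parametrizing instantons on $\C^2/\Ga$. In degrees less than $d$, the ring $\C[M_d]$ is freely generated by equivariant currents and invariant polynomials (theorem \ref{stable}), and our algebra specializes in these degrees to a quantization of it (theorem \ref{limit}). This extends to all pairs $(\g,\Ga)$ the picture found in \cite{Co} for $\mathfrak{gl}_n$ on the plane.

Quantizations of each $M_d$ exist by work of Losev \cite{Lo2}. The difficulty is that the general theory does not say how they depend on $d$. We restrict them to the region where all the instantons are small and distinct. There a quantization is described by a \v Cech cocycle which has no automorphisms. Sending one instanton to infinity, we deduce that each order of this cocycle is a sum of interactions among boundedly many instantons, the same for all $d$. The precise bound gives both the polynomial dependence on $d$ and the PBW filtration. The idea of a limit in $d$ comes from \cite{Co,EKR}, and the bookkeeping is that of cluster expansions in statistical mechanics.

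Section \ref{lie} introduces the Lie algebras and states the main theorem. Section \ref{inst} treats the varieties $M_d$, and Section \ref{quant} their quantizations. The cluster expansion is established in Section \ref{cluster} and used in Section \ref{constr} to build the algebra. Section \ref{further} lists some questions which we leave open.

\section{Double affine Lie algebras attached to finite groups}\label{lie}

\subsection{Definition and examples}

Throughout, $\g$ is a complex simple Lie algebra of rank at least two. Its invariant form is normalized by $(\theta,\theta)=2$ for the highest root $\theta$, its dual Coxeter number is $h^\vee$, and $\Omega=\sum e_\alpha\ot e_\alpha$ for an orthonormal basis $e_\alpha$. We fix a finite group $\Ga\subset SL_2(\C)$ and a homomorphism $\Ga\to\mathrm{Aut}(\g)$. Set
\[ A=\C[u,v]^\Ga,\qquad \lf=\g[u,v]^\Ga .\]
We write $|\cdot|$ for the polynomial degree, $A_+,\lf_+$ for the parts of positive degree, and $\{u,v\}=1$. Subscripts $u,v$ denote derivatives.

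\begin{definition}
The Lie algebra $\lh=\lf\oplus A$ is the central extension of $\lf$ given by the cocycle $\langle a,b\rangle=(a_u,b_v)-(a_v,b_u)$. It is graded by $\deg a=|a|$ for $a\in\lf$ and $\deg f=|f|+2$ for $f\in A$.
\end{definition}

Since $1$-forms modulo exact forms on the plane are the same as $2$-forms, $\lh$ is the $\Ga$-fixed part of the universal central extension of $\g[u,v]$ \cite{Kas}. The trivial action gives $\lf=\g\ot\C[u,v]^\Ga$. For $\g=\mathfrak{sl}(\C^n\ot\C[\Ga])$ we get $[\lf,\lf]=\mathfrak{sl}_n(\C[u,v]\rtimes\Ga)$. Outer actions give twisted versions.

\begin{lemma}\label{fg}
The Lie algebra $\lh$ is finitely generated.
\end{lemma}

\begin{proof}
It suffices to show that $[\lh_+,\lh_+]$ has finite codimension. Evaluation $\lf_+\to\g$ at any $p\ne0$ is onto, because $\Ga$ acts freely there. So the $A$-module $\lf_+/[\lf_+,\lf_+]$ is finite dimensional, and the functions $(e,e)$, $e\in\lf_+$, span an ideal $A'$ of finite codimension. In $\lh$ we have $[fe,e]=\frac12\{f,(e,e)\}$. The space $\{A,A\}$ has finite codimension in $A$ \cite{AL}, and it equals $\sum\{f_i,A\}$ for generators $f_i$ of $A$. Hence $\{A,A'\}$ has finite codimension too.
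\end{proof}

\subsection{A quadratic cocycle}

We view $\g[u,v]^{\ot2}$ as $\g\ot\g$-valued polynomials in $p_1=(u_1,v_1)$ and $p_2=(u_2,v_2)$, and symmetric squares as spaces of symmetric tensors. Put
\[ \partial^ua=\frac{a(u_1,v_1)-a(u_2,v_1)}{u_1-u_2},\qquad
\partial^va=\frac{a(u_2,v_1)-a(u_2,v_2)}{v_1-v_2},\]
\[ \varpi(a,b)=\sum_\alpha\Big([\partial^ua,e_\alpha]\ot[\partial^vb,e_\alpha]-[\partial^ub,e_\alpha]\ot[\partial^va,e_\alpha]\Big).\]
Let $\rho(a)=[\partial^va\ot1,\Omega]/(u_1-u_2)$, and let $\delta$ be the Chevalley--Eilenberg differential. The invariance of $\Omega$ gives, by direct expansion,
\begin{equation}\label{rho}
a\cdot\frac{\Omega}{(u_1-u_2)(v_1-v_2)}=\rho(a)+\frac{[\partial^ua\ot1,\Omega]}{v_1-v_2},\qquad \delta\rho=-\varpi .
\end{equation}
So $\varpi$ is a $2$-cocycle. Let $\mathrm{pr}:\g[u,v]^{\ot2}\to S^2\lf$ be the map which averages each factor over $\Ga$ and symmetrizes. We define
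\[ \pi=\tfrac{|\Ga|}{2}\,\mathrm{pr}\circ\varpi:\ \Lambda^2\lf\to S^2\lf,\qquad B(a,b)=a_ub_v-a_vb_u\in (S^2\g)[u,v].\]
The operator $\Omega$ acts by $2$ on the Cartan square in $S^2\g$ and by $-2h^\vee$ on the invariants.

\begin{lemma}\label{nontriv}
On the open set where the numbers $u(\ga p)$, $\ga\in\Ga$, are distinct, the restriction of $\pi$ to $p_1=p_2=p$ is cohomologous to $\frac12\Omega B$. The Cartan square component of $B$ is not a coboundary there, even on $\lh$. In particular $\pi\neq0$ in $H^2(\lh,S^2\lf)$.
\end{lemma}

\begin{proof}
For $\ga\ne\ga'$, the cochain $(\ga\ot\ga')\rho$ is regular on this part of the diagonal. For $\ga=\ga'$, the symmetrization of $(\ga\ot\ga)\varpi$ restricts to $\Omega B$. This proves the first claim.

A quadratic form in at least five variables over the function field of a surface is isotropic (Tsen--Lang). So there is $e\in\lf$ with $e\ne0$ and $(e,e)=0$. Take a general point $p$ and $f,g\in A$ vanishing at $p$ with $\{f,g\}(p)=1$. Then $fe$ and $ge$ commute in $\lh$ and vanish at $p$, so any coboundary evaluated on them vanishes at $p$. But $B(fe,ge)(p)=e(p)^2$ has a nonzero Cartan square component.
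\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
There are an associative algebra $\sD=\sD(\g,\Ga)$ and linear maps $\sX:\lf\to\sD$, $\sZ:A\to\sD$, with $\sZ(1)$ central, which have the following properties.
\begin{enumerate}
\item The ordered monomials in the $\sX(a)$ and $\sZ(f)$, for $a$ and $f$ in homogeneous bases, form a basis of $\sD$. The degrees $|a|$ and $|f|+2$ define an algebra filtration, and $\gr\sD\cong\mathfrak U(\lh)$.
\item Writing $\sX(a\ot b)=\sX(a)\sX(b)$, we have
\[ [\sX(a),\sX(b)]=\sX([a,b])+\sZ(\langle a,b\rangle)+\sX(\pi(a,b))+\cdots .\]
The omitted monomials have degree at most $|a|+|b|-2$, and those with no factor $\sZ$ have degree at most $|a|+|b|-4$.
\end{enumerate}
\end{theorem}

By lemmas \ref{fg} and \ref{nontriv}, $\sD$ is finitely generated, and the first order class of the deformation has a nonzero quadratic component. Thus this class does not come from a deformation of the Lie algebra $\lh$. For $\Ga=\{1\}$, $a=xu$ and $b=yv$ with $x,y\in\g$, nothing is omitted in (2), and we recover the mixed relation of \cite{GY} with $\lambda=-1$.

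\section{Instantons on Kleinian orbifolds}\label{inst}

\subsection{Uhlenbeck spaces}

Let $G$ be the adjoint group and $\Ob\subset\g$ the closure of the minimal nilpotent orbit. We have $\C[\Ob]=\bigoplus_k\C[\Ob]_k$, where $\C[\Ob]_k$ is irreducible of highest weight $k\theta$. We call $k$ the \emph{charge} and give $\C[\Ob]_k$ degree $2k$.

We recall some facts from \cite{BFG}, \cite[\S2]{BFN1} and \cite{Na}. The moduli space $\mathrm{Bun}^n$ of $G$-bundles on $\mathbb P^2$ with instanton number $n$, trivialized at infinity, is smooth and connected of dimension $2h^\vee n$. The adjoint representation embeds it as a closed symplectic subvariety in the regular locus of the ADHM space
\[ \{(B_1,B_2,\sI,\sJ)\ :\ [B_1,B_2]+\sI\sJ=0\}/\!/GL(V).\]
Here $\dim V=2h^\vee n$, $B_i\in\mathrm{End}\,V$, $\sI:\g\to V$ and $\sJ:V\to\g$. Let $\cU^n$ be the normalization of the closure of $\mathrm{Bun}^n$. The boundary has codimension at least two, so $\cU^n$ is a Poisson variety, with an action of $SL_2\times\mathrm{Aut}(\g)$. We give all matrix entries degree one, so the bracket has degree $-2$. The center of mass $p$ and the moment map $\xi$ give a Poisson isomorphism $\cU^1=\C^2\times\Ob$ \cite{Kr}.

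Each linear form $\ell$ on $\C^2$ gives a \emph{factorization}. This is an \'etale map from the open subset of $\prod\cU^{n_i}$ where the spectra of the matrices $\ell(B)$ are disjoint to $\cU^{n}$, $n=\sum n_i$. For $\ell=u$, one takes $B_1$ block diagonal and solves the ADHM equation for the off-diagonal blocks of $B_2$. These blocks do not occur in the form $\tr(dB_1\wedge dB_2+d\sI\wedge d\sJ)$, so the map is Poisson. When all $n_i=1$, we obtain \'etale coordinates $(p_i^\ell,\xi_i^\ell)$. The equations $\xi_i=0$ define the locus $\Sigma$ of $n$ distinct point instantons, whose ideal we call $K$. Set
\[ \omega_{\ell\ell'}(p)=\frac{\{\ell,\ell'\}}{\ell(p)\ell'(p)} .\]
This cocycle spans the degree $-2$ part of $H^1(\C^2\setminus0,\cO)$. The letter $\epsilon$ will stand for nonzero constants.

\begin{lemma}\label{change}
Let $c_1,\dots,c_m\in\C^2$ be separated by $\ell$ and by $\ell'$. The two factorizations identify the complete local ring of $\cU^n$ at $\sum n_ic_i$ with the completion of $\bigotimes\C[\cU^{n_i}]$. The two identifications differ by the identity plus terms raising the degree. If all $n_i=1$, then
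\begin{equation}\label{trans}
p_i^{\ell'}\equiv p_i^\ell \bmod K^2,\qquad
\xi_i^{\ell'}\equiv\xi_i^\ell+\epsilon\sum_{j\ne i}\omega_{\ell\ell'}(p_i-p_j)[\xi_i,\xi_j]\bmod K^3 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $\ell=u$, $\ell'=v$. Write $c_i-c_j=(u_{ij},v_{ij})$, and rescale by $t$ the data of each block, centered at $c_i$. The $(i,j)$ block of $B_2$ is $-t^2\sI_i\sJ_j/u_{ij}+O(t^3)$. To make $B_2$ block diagonal we conjugate by $1+Y$, where $Y$ is off-diagonal and $Y_{ij}=-t^2\sI_i\sJ_j/(u_{ij}v_{ij})+O(t^3)$. This changes $t\sI_i,t\sJ_i$ by $O(t^3)$ and the diagonal blocks by $O(t^4)$. The comparison is therefore an automorphism over $\C[[t]]$ which is trivial at $t=0$, and this persists after normalization.

The new value of $t^2\sJ_i\sI_i$ is
\[ t^2\sJ_i\sI_i-t^4\sum_{j\ne i}\frac{[\sJ_i\sI_i,\sJ_j\sI_j]}{u_{ij}v_{ij}}+O(t^5).\]
On $\cU^1$, the moment map $\sJ\sI$ of $GL(\g)$ is a nonzero $\mathrm{Aut}(\g)$-equivariant linear function of $\xi$, hence equals $\epsilon\ad\xi$. Taking $c_i=p_i$ gives \eqref{trans}.
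\end{proof}

In particular, the description of the normal cone of $\Sigma$ by the $p_i,\xi_i$ does not depend on $\ell$. Let $f(B)$ denote the symmetrized substitution of $B_1,B_2$ in a polynomial $f$. Then
\begin{equation}\label{lead}
\tr f(B)\equiv 2h^\vee\sum_if(p_i)\bmod K,\qquad \sJ f(B)\sI\equiv\epsilon\sum_if(p_i)\ad\xi_i\bmod K^2 .
\end{equation}
Indeed, we may take $f=\ell^m$ and use the $\ell$-factorization. On $\{0\}\times\Ob\subset\cU^1$ the group $SL_2$ acts trivially, so $\tr\ell(B)^m$ and $\sJ\ell(B)^m\sI$ vanish there for $m>0$.

\subsection{The varieties $M_d$}

Let $C_d\subset(\C^2)^d$ be the set of $d$-tuples whose $\Ga$-orbits are free and disjoint, and let $\Ga_d=\Ga^d\rtimes S_d$. For $n=d|\Ga|$ we have $C_d/\Ga_d=\Sigma^\Ga\subset\cU^n$. For cyclic groups, the fixed loci $(\cU^n)^\Ga$ were studied in \cite{BF}. We rescale their brackets by $|\Ga|$, and we fix a general point $q\in\C^2$.

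\begin{proposition}\label{Md}
Exactly one irreducible component of $(\cU^n)^\Ga$ contains $C_d/\Ga_d$. Let $M_d$ be its normalization.
\begin{enumerate}
\item $M_d$ is a conical symplectic singularity of dimension $2h^\vee d$.
\item The normal cone of $C_d/\Ga_d$ in $M_d$, pulled back to $C_d$, is $C_d\times\Ob^d$ with its standard brackets.
\item At a point over the cycle $n\cdot0+\sum_\ga\ga q$, the completion of $M_{d+1}$ is Poisson isomorphic to the completion of $M_d\times\C^2\times\Ob$ at its vertex. On normal cones the isomorphism is $p_{d+1}=q+p_*$, $\xi_{d+1}=\xi_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply lemma \ref{change} at a point of $\Sigma^\Ga$, or at the cycle in (3). An element $\ga$ carries the $\ell$-factorization to the $\ga\ell$-factorization. Hence the action of $\Ga$ on the completed product differs from the product action by a cocycle. It has values in the group of Poisson automorphisms which are the identity up to higher degree and act trivially on the normal cone of $\Sigma$. This group is pro-unipotent and $\Ga$ is finite, so the two actions are conjugate under it. For the product action, a free orbit of factors $\cU^1$ contributes one factor $\cU^1$ to the fixed locus. This gives the uniqueness of the component, its dimension, (2) and (3).

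The kernel of the surjection $\C[\cU^n]^\Ga\to\C[(\cU^n)^\Ga]$ is a Poisson ideal. So the fixed locus is Poisson, and so is $M_d$ \cite{Kal}. By the local description, the component meets $\mathrm{Bun}^n$, where its bracket is inverse to the restricted ADHM form, up to a scalar. That form is regular on the Gieseker resolution of the ADHM space. Some resolution of $M_d$ maps to the Gieseker resolution, so the form is regular on it. On the smooth locus of $M_d$ both the form and its inverse are then regular. This proves (1).
\end{proof}

Let $\Lambda$ be the set of linear forms, up to scalars, which take distinct nonzero values on $\Ga q$. Let $C_{d,\ell}\subset C_d$ be the affine open set where all the $\ell(\ga p_i)$ are distinct. These sets, for $\ell\in\Lambda$, are $\Ga_d$-stable and cover $C_d$. All \v Cech cochains refer to this cover, and $\cd$ is their differential.

The complement of $C_d$ is a union of subspaces $W$ of codimension two. They are given by $p_i=\ga p_j$ with $i\ne j$, and also by $p_i=0$ if $\Ga\ne\{1\}$. They meet in codimension at least four, so the Mayer--Vietoris sequence gives
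\begin{equation}\label{H1}
H^0(C_d,\cO)=\C[p_1,\dots,p_d],\qquad H^1(C_d,\cO)=\bigoplus_WH^2_W(\cO),
\end{equation}
where $H^2_W(\cO)\cong\C[W]\ot H^1(\C^2\setminus0,\cO)$. An index absent from the equations of $W$ will be called a \emph{spectator}. The summand $H^2_W(\cO)$ is polynomial in the spectators. We write $W_{12}=\{p_1=p_2\}$.

By \eqref{trans}, the first order change of coordinates on $M_d$ is
\begin{equation}\label{transG}
\xi_i\mapsto\xi_i+\epsilon\sum_{(j,\ga)\ne(i,1)}\omega_{\ell\ell'}(p_i-\ga p_j)[\xi_i,\ga\xi_j].
\end{equation}
The $W_{12}$-component of its class is $\epsilon\,\omega(p_1-p_2)\{\Omega_{12},\cdot\}_0$. Here $\Omega_{12}=(\xi_1,\xi_2)$, and $\{\,,\}_0$ is the bracket of $\Ob^d$ extended linearly over functions of the $p_i$. The component along $p_1=0$ involves only $p_1$ and $\xi_1$.

\subsection{Functions of low degree}

Let $R=(\C[u,v]\ot\C[\Ob])^\Ga=A\oplus\lf\oplus R'$, where $R'$ is the part of charge at least two. Put $\cH_d=(R^{\ot d})^{S_d}$. Let $\cH_d'$ be the part of $\cH_d$ with at least one factor in $R'$. Let $\cP_d$ be the subalgebra generated by the sums $P(y)=\sum_iy(p_i,\xi_i)$ for $y\in\lf\oplus A$. Define
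\[ N\phi=\{\Omega_{12},\phi\}_0\big|_{p_1=p_2}.\]
From $R=\C\oplus R_+$ we get $\cH_d=\bigoplus_{k\le d}(R_+^{\ot k})^{S_k}$. We call the summands the \emph{reduced parts}.

\begin{lemma}\label{wheel}
The ordered monomials of length at most $d$ in the $P(y)$, for $y$ in a basis of $\lf\oplus A_+$, form a basis of $\cH_d/\cH_d'$. The map $N$ kills $\cP_d$, and it is injective on $\cH'_d$ in degrees less than $d$.
\end{lemma}

\begin{proof}
The top reduced part of $P(y_1)\cdots P(y_k)$ is the symmetrization of $y_1\ot\dots\ot y_k$, which gives the first claim. The derivation $N$ kills $P(y)$ because $\Omega$ is invariant.

Let $\phi\in\cH_d'$ have top reduced part $\psi\in R_+^{\ot k}$. The degree bound gives $k<d$. Consider the terms of $N\phi$ whose nonconstant spectators are exactly $3,\dots,k+1$ and in which the point $1$ has charge at least two. Their sum is obtained from the component of $\psi$ in $R'\ot R_+^{\ot(k-1)}$ by applying
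\[ r\mapsto\sum_\alpha\{e_\alpha,r\}_0\ot e_\alpha \]
to the first factor. This map is injective, since $\C[\Ob]$ has no invariants of positive charge. By symmetry, that component determines $\psi$.
\end{proof}

\begin{theorem}\label{stable}
The functions in \eqref{lead} define a homomorphism $S(\lf\oplus A_+)\to\C[M_d]$, where $a\in\lf$ has degree $|a|+2$ and $f\in A_+$ has degree $|f|$. It is bijective in degrees less than $d$.
\end{theorem}

\begin{proof}
Project $\sJ f(B)\sI$ to $\ad\g$. By \eqref{lead}, after rescaling we obtain for each $y\in\lf\oplus A$ a function with $K$-adic leading term $P(y)$. Injectivity follows from lemma \ref{wheel}.

Let $F\ne0$ be homogeneous of degree less than $d$. Its leading term $\phi$ is an invariant function on $C_d\times\Ob^d$, so $\phi\in\cH_d$ by \eqref{H1}. The next terms of $F$ in the various charts show that the cocycle \eqref{transG}, applied to $\phi$, is a coboundary. Its $W_{12}$-component is $\epsilon\,\omega\,N\phi$. Hence $N\phi=0$ and $\phi\in\cP_d$. We subtract a polynomial in the generators and continue. The process stops because $\cH_d$ is finite dimensional in each degree.
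\end{proof}

\section{Quantization near small instantons}\label{quant}

\subsection{Even quantizations}

An \emph{even quantization} of a graded Poisson algebra is a graded flat deformation over $\C[\hbar]$, with $\deg\hbar=2$, together with an anti-involution which is the identity modulo $\hbar$ and sends $\hbar$ to $-\hbar$. Its fixed elements, and the maps commuting with it, are called \emph{even}. We write $\{F,F'\}=\hbar^{-1}[F,F']$, and require this to lift the Poisson bracket. Tensor products of quantizations are over $\C[\hbar]$. We use two known facts.
\begin{itemize}
\item[(Q1)] A conical symplectic singularity has an even quantization, and all its Poisson derivations are inner. See \cite[\S2.3]{Lo1}, \cite{Lo2} and \cite[\S2.4]{ES}.
\item[(Q2)] $\C[\Ob]$ has a unique even quantization $\cJ$, and $\cJ/(\hbar-1)$ is a simple ring \cite[\S3]{AB}.
\end{itemize}
As a $\g$-module, $\cJ$ is canonically $\C[\Ob][\hbar]$, so charges make sense in $\cJ$. The symmetrized product of $x,y\in\g$ in $\cJ$ is
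\begin{equation}\label{beta}
xy+\hbar^2\beta\,(x,y),\qquad xy\in\C[\Ob]_2 ,
\end{equation}
for a constant $\beta$. We have $\beta\ne0$. Otherwise, since $\Ob$ is cut out by quadrics, $\cJ/(\hbar-1)$ would have a one-dimensional module. Lemma \ref{wheel} and its proof hold unchanged over $\C[\hbar]$ with $\cJ$ in place of $\C[\Ob]$, and we keep the same notation.

Let $\cW$ be the Weyl algebra quantizing $\C^2$, and let $t$ have degree $-1$. If $F\in\C[M_{d+1}]$ has degree $n$ and has the expansion $\sum F_m$ under proposition \ref{Md}(3), put $\Delta_0(F)=\sum t^{m-n}F_m$. On normal cones, $\Delta_0$ is the substitution $p_{d+1}=q/t+p_*$.

\begin{proposition}\label{chain}
There are even quantizations $\cA_d$ of $\C[M_d]$, for all $d\ge0$, and even graded homomorphisms $\Delta:\cA_{d+1}\to(\cA_d\ot\cW\ot\cJ)((t))$ lifting $\Delta_0$.
\end{proposition}

\begin{proof}
Start from any even $\cA_{d+1}$ and complete it at the point in proposition \ref{Md}(3). The Euler derivations of $M_{d+1}$ and of $Y=M_d\times\C^2\times\Ob$ differ by a Poisson derivation of the complete local ring. It is inner, by (Q1) applied in each degree. Subtracting $\{H,\cdot\}$, for an even lift $H$ of its Hamiltonian, from the Euler derivation of $\cA_{d+1}$ gives a lift of the Euler derivation of $Y$. The sum of its generalized eigenspaces is an even quantization $\cA'$ of $\C[Y]$, and the formula defining $\Delta_0$ gives $\Delta:\cA_{d+1}\to\cA'((t))$.

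The coordinates on $\C^2$ generate a tensor factor $\cW$ of $\cA'$. In its centralizer, $\C[\Ob]_1$ has a unique even lift, which is a copy of $\g$. The $\g$-invariants of this centralizer form an even quantization $\cA_d$ of $\C[M_d]$. The centralizer of $\cA_d\ot\cW$ contains $\g$ and reduces modulo $\hbar$ into $\C[\Ob]$, so it is $\cJ$ by (Q2). Thus $\cA'=\cA_d\ot\cW\ot\cJ$.

By (Q1) we obtain chains of any finite length. An infinite chain is a solution of countably many polynomial equations in the structure constants of the $\cA_d$ and the coefficients of the maps $\Delta$. Every finite subsystem is solvable and $\C$ is uncountable, so the whole system is solvable.
\end{proof}

We fix such a chain from now on.

\subsection{Charts}

Let $\cK\subset\cA_d$ be the preimage of the ideal of the closure of $C_d/\Ga_d$. The algebras $\cA_d/\cK^m$ are nilpotent thickenings of a commutative ring. They localize and lift uniquely along \'etale maps, and so do homomorphisms between such thickenings (see \cite{Kap}). Passing to the limit in each degree, we get a $\Ga_d$-equivariant sheaf $\cB_d$ on the conic open subsets of $C_d$. It is an even quantization of the formal neighborhood of $C_d$.

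Let $U$ be a finite intersection of sets $C_{d,\ell}$. We define a model $\cC_d(U)$. Its homogeneous elements are the series $\sum_jF_j$ of a fixed total degree, with $F_j\in\cO(U)_j\ot\cJ^{\ot d}$. We multiply functions on $U$ by the Moyal product. We call $j$ the \emph{spatial degree}, and the term of largest $j$ the \emph{leading term}. A subscript $0$ on a bracket means that functions on $U$ are multiplied commutatively. A term is \emph{neutral} if all its charges are zero.

The even elements of total degree $2$ and negative spatial degree form a pronilpotent Lie algebra $\tf_d(U)$ under $\{\,,\}$. For $T\in\tf_d(U)$, the part $T_s$ of \emph{order} $s\ge1$ is the part of spatial degree $-2s$. We write $e^T$ also for the automorphism $\exp\{T,\cdot\}$.

\begin{lemma}\label{darboux}
There is an even graded $\Ga_d$-equivariant isomorphism $\cB_d(U)\cong\cC_d(U)$ inducing the identity on the normal cone. Two such isomorphisms differ by $e^T$ for a unique invariant $T\in\tf_d(U)$.
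\end{lemma}

\begin{proof}
All choices below are made homogeneous, even and equivariant by averaging. We have $\{\cK^m,\cK^n\}\subset\cK^{m+n-1}$. So the even elements of degree two in $\cK$ whose class in $K/K^2$ lies in $\g^{\oplus d}$ form an extension of $\g^{\oplus d}$ by a pronilpotent Lie algebra. It splits by Whitehead's lemma.

The action of $\g^{\oplus d}$ is locally finite modulo each $\cK^m$. Since $\C[\Ob]^\g=\C$, its invariants form an even quantization $\cW_U$ of $\cO(U)$. Lift the linear coordinates to $\cW_U$. The first error in the Weyl relations is $\hbar^k\eta$ with $k\ge2$, where $\eta$ is a closed $2$-form of degree $2-2k$. This degree is nonzero, so $\eta$ is exact and can be removed. By induction, $\cW_U$ is the Moyal algebra.

Modulo $\hbar$, an element of the centralizer of $\cW_U$ has a leading term independent of the $p_i$. This centralizer contains $\g^{\oplus d}$, so it quantizes $\C[\Ob^d]$. Applying (Q2) to the invariants of all copies of $\g$ but one, we see that it is $\cJ^{\ot d}$. Multiplication gives the required map, which is bijective because it is so modulo $\hbar$.

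Now let $\vartheta$ be an even automorphism of $\cC_d(U)$ which is trivial on the normal cone. Applying Whitehead's lemma in each order, we compose it with an element of $e^{\tf_d(U)}$ so that it fixes $\g^{\oplus d}$. It then sends the coordinates to neutral elements. Its first deviation from the identity is $\hbar^k$ times a symplectic vector field, with $k\ge2$ even. The corresponding closed $1$-form has degree $2-2k\neq0$, so it is exact, and a neutral element of $\tf_d(U)$ removes it. Hence $\vartheta=e^T$. The element $T$ is unique because a central element is a constant, and constants have spatial degree zero.
\end{proof}

Choosing charts $\tau_\ell$ on the $C_{d,\ell}$, we get an invariant nonabelian cocycle $T^d$ with $\tau_\ell=e^{T^d_{\ell\ell'}}\tau_{\ell'}$. A $0$-cochain $g$ acts on cocycles by $e^{(g\cdot T)_{\ell\ell'}}=e^{g_\ell}e^{T_{\ell\ell'}}e^{-g_{\ell'}}$, so that
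\begin{equation}\label{gauge}
(g\cdot T)_s=T_s-\cd g_s+(\text{brackets of lower orders involving }g).
\end{equation}
By evenness, $T_1^d$ is the sum of a part of total charge two and a neutral part. The derivation $\{T^d_1,\cdot\}_0$ has modulo $\hbar$ the class of \eqref{transG}, and a function of positive charge on $\Ob^d$ is determined by its Hamiltonian vector field. Therefore:
\begin{equation}\label{T1}
\begin{minipage}{0.85\textwidth}
the class of the charge two part of $T^d_1$ has component $\epsilon\,\omega(p_1-p_2)\Omega_{12}$ along $W_{12}$, and its component along $p_1=0$ involves only the point $1$.
\end{minipage}
\end{equation}
As in theorem \ref{stable}, the leading term of any invariant global section of $\cB_d$ lies in $\cH_d$ and is killed by $N$.

\subsection{Sending an instanton to infinity}

We define $\cC_{d*}(U)$ and $\tf_{d*}(U)$ like $\cC_d(U)$ and $\tf_d(U)$, with one more point $*$ and with coefficients in $\cO(U\times\C^2)((t))$. The variable $t$ has spatial degree $-1$. Terms with a positive power of $t$ are called \emph{decaying}. They form an ideal in the algebra of terms with nonnegative powers of $t$. The substitution $p_{d+1}=q/t+p_*$ defines a homomorphism $\iota:\cC_{d+1}\to\cC_{d*}$ on each chart. It preserves spatial degrees and charges.

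We enlarge $\tf_{d*}(U)$ by the neutral elements $\hbar^{s+1}t^{2s}H$, for odd $s\ge1$, where $H$ is a formal primitive of a closed $1$-form of degree zero on $U\times\C^2$. These elements are decaying, and their brackets lie in the original algebra.

\begin{lemma}\label{decouple}
For each $d$ there is a $0$-cochain $h$ in $\tf_{d*}$ such that $h\cdot\iota T^{d+1}-T^d$ is decaying.
\end{lemma}

\begin{proof}
The homomorphism $\Delta$ extends to $\cB_{d+1}$. In our charts it becomes a family of even homomorphisms $\vartheta_\ell:\cC_{d+1}\to\cC_{d*}$, which agree with $\iota$ on normal cones. The last paragraph of the proof of lemma \ref{darboux} gives $\vartheta_\ell=e^{h_\ell}\iota$. The only change is that the coefficient of $t^{2k-2}$ in the closed $1$-form has degree zero, and we have adjoined its primitive. Compatibility on overlaps shows that $h\cdot\iota T^{d+1}$ and $T^d$ act in the same way. So they differ by constants. In order $s$ a constant is a multiple of $t^{2s}$, hence decaying.
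\end{proof}

\section{Cluster expansions}\label{cluster}

A \emph{system} is a sequence $F=(F^d)_{d\ge0}$ of invariant cochains with values in $\cC_d$. By M\"obius inversion it can be written uniquely as
\[ F^d=\sum_{S\subset\{1,\dots,d\}}F_S ,\]
where the \emph{component} $F_S$ is an invariant cochain in the points of $S$ and, up to relabelling, depends only on $|S|$. We have $(FF')_S=\sum_{S'\cup S''=S}F_{S'}F'_{S''}$. All the $F^d$ are coboundaries if and only if all the components are. A component may be constant in some of its points. For example, $z=P(1)$ is the system $z^d=d$, and its components on one point are equal to $1$.

\emph{Marked systems} are defined in the same way using $\cC_{d*}$. The point $*$ is regarded as belonging to each of their components. For a system $F$, the marked system
\[ (\partial F)^d=\iota F^{d+1}-F^d\]
has the components $\iota F_{S\cup\{*\}}$.

Split each component into terms which have a definite spatial degree $j$ and a definite charge at each of its points. The \emph{weight} $w$ of a term is the number of its points of positive charge plus twice the number of its points of charge zero. We set
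\[ \nu=j+2w .\]
An inequality for $w$ or $\nu$ of a system refers to all its terms. Both $\cd$ and $\partial$ preserve $j$ and $w$.

\begin{lemma}\label{nu}
For terms $F,F'$, marked or not, we have
\[ \nu(FF')\le\nu(F)+\nu(F'),\qquad \nu(\{F,F'\})\le\nu(F)+\nu(F')-2 .\]
If $F$ is neutral, then $\nu(\{F,F'\})\le\nu(F)+\nu(F')-6$.
\end{lemma}

\begin{proof}
A common point contributes at least $2$ to $w(F)+w(F')$ and at most $2$ to the weight of the product. Each Moyal correction lowers $j$ by at least $2$. In $\{F,F'\}_0$, the weight can equal $w(F)+w(F')$ only if every common point has charge zero in the result. That part vanishes: $\cJ$ is generated by $\g$, so its projection onto the invariants is a trace. If $F$ is neutral, the bracket requires a common point and a Moyal correction. The first lowers $w$ by at least $2$ and the second lowers $j$ by at least $2$.
\end{proof}

\begin{definition}
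A term in $\tf$ or $\tf_*$ is controlled if $\nu\le2$, or if it is neutral and $\nu\le6$. A system is controlled if all its terms are.
\end{definition}

By lemma \ref{nu}, controlled systems are closed under the bracket, and bracketing with them does not increase $\nu$. In each order they have finitely many components up to relabelling. The next theorem is the main step of the construction.

\begin{theorem}\label{control}
The charts can be chosen so that the system $T=(T^d)$ is controlled.
\end{theorem}

\begin{proof}
We argue by induction on $s$. Suppose that $T$ is controlled in orders less than $s$. Suppose also that we have a controlled marked $0$-cochain $g$ such that
\[ E^d=g^d\cdot\iota T^{d+1}-T^d \]
is decaying in orders less than $s$, for all $d$. For $s=1$ we take $g=0$.

\emph{Step 1. The non-decaying part of $E_s$ is a coboundary.} By lemma \ref{decouple}, there is for each $d$ a cochain $k$ such that $k\cdot(T^d+E^d)-T^d$ is decaying. Let $r\le s$, and suppose that $k$ is decaying in orders less than $r$. The brackets in \eqref{gauge} are then decaying in order $r$. So $E^d_r$ and $\cd k_r$ have the same non-decaying part. If $r<s$, the non-decaying part of $k_r$ is thus a global section. Its coefficients are functions on $C_d\times\C^2$ of degree at most $-2r$, so they vanish by \eqref{H1}. We can therefore continue up to $r=s$, which gives the claim.

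\emph{Step 2. The sum $\tau$ of the uncontrolled terms of $T_s$ is a coboundary.} The cocycle condition expresses $\cd T_s$ through brackets of lower orders, which are controlled. Hence $\cd\tau=0$. Likewise $E_s$ is $\partial T_s$ plus a controlled marked system, so its uncontrolled part is $\partial\tau$. By Step 1, the non-decaying part of $\iota\tau_{S\cup\{*\}}$ is a coboundary for every $S$.

Decompose the class of $\tau_{S\cup\{*\}}$ as $\sum\tau_W$ according to \eqref{H1}. Suppose first that the equations of $W$ involve $*$. Then $\tau_W$ has a representative whose denominators all become units in $\C[p_S,p_*]((t))$, so $\iota\tau_W=0$. Suppose next that $*$ is a spectator. Then $\tau_W$ is polynomial in its position, and the coefficient of $t^0$ in $\iota\tau_W$ is $\tau_W$ itself. It follows that $\tau_W=0$ whenever $*$ is a spectator. By symmetry, $\tau_W=0$ whenever $W$ has any spectator.

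Thus the components of $\tau$ on three or more points are coboundaries. All terms on at most one point are controlled. On two points, the terms with two positive charges have $\nu=4-2s$, and the neutral terms have $\nu=8-2s$, so both are controlled. The mixed terms have $\nu=6-2s$, so they are controlled if $s\ge2$. If $s=1$ they have total charge two, and their class is zero by \eqref{T1}.

\emph{Step 3.} We change the charts in order $s$ so as to remove $\tau$. Now $T_s$ and $E_s$ are controlled. The non-decaying part of $E_s$ is still a coboundary, and we can choose an invariant primitive with the same points and charges, term by term. Adding it to $g$ completes the induction. The successive changes of charts converge because their orders tend to infinity.
\end{proof}

\section{The deformed algebra}\label{constr}

\subsection{Lifting the generators}

We fix charts as in theorem \ref{control}. A system is \emph{finite} if its components in each spatial degree involve boundedly many points.

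\begin{definition}
The graded algebra $\sD_\hbar$ is spanned by the homogeneous finite systems of $0$-cochains $F$ such that $F_\ell=e^{T_{\ell\ell'}}F_{\ell'}$ for all $\ell,\ell'$. We set $\sD=\sD_\hbar/(\hbar-1)$.
\end{definition}

The element $z$ is central in $\sD_\hbar$. Consider finite systems whose coefficients are polynomial in the positions, apart from those of one or two marked points. Separating the constant factors, we see that they are exactly the finite sums of reduced parts with coefficients in $\C[z]$. In particular, such a system is zero if it vanishes for all large $d$. By \eqref{H1} the same is true for finite systems of classes in $H^1$.

\begin{lemma}\label{solve}
Let $\phi^d\in\cH_d'$ be given for all large $d$, of a fixed degree. Suppose that $N\phi^d$ is a finite system, with marked points $1$ and $2$, of weight at most $w+1$. Then $\phi$ is a finite system of weight at most $w$.
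\end{lemma}

\begin{proof}
The proof of lemma \ref{wheel} recovers the top reduced part of $\phi^d$ from $N\phi^d$ by a linear map independent of $d$. So this part is polynomial in $d$. Subtracting it and repeating, we find that $\phi$ is a finite system. The components of $N\phi$ are
\[ \{\Omega_{12},\ \phi_{S\cup\{1\}}+\phi_{S\cup\{2\}}+\phi_{S\cup\{1,2\}}\}_0\big|_{p_1=p_2}.\]
Take a term of $\phi$ of maximal weight $w'$, labelled so that it occurs in $\phi_{S\cup\{1\}}$ and the point $1$ has charge at least two. It contributes a nonzero term of weight $w'+1$. The second summand cannot cancel this, since it gives charge one to the point $1$. The third summand has no term with the same charges on $S$, since its weight would exceed $w'$. Hence $w'\le w$.
\end{proof}

\begin{proposition}\label{lift}
For homogeneous $a\in\lf$ and $f\in A$, there are even elements $\sX(a),\sZ(f)$ of $\sD_\hbar$ with leading terms $P(a),P(f)$ such that
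\[ \nu(\sX(a))\le|a|+2,\qquad \nu(\sZ(f))\le|f|+4 .\]
\end{proposition}

\begin{proof}
Let $y$ be $a$ or $f$, and put $F_0=P(y)$, $\nu_0=\nu(F_0)$. We construct systems $F_s$, of spatial degree $|y|-2s$ and with $\nu\le\nu_0$, such that for all large $d$ the sum $F^d_0+\dots+F^d_s$ is the beginning of an invariant global section $\widetilde F^d$ of $\cB_d$. For $s=0$ we lift to $\cA_d$ the function given by \eqref{lead}.

Suppose that $F_0,\dots,F_{s-1}$ are known. The next gluing equation is $\cd F_s=c$, where $c$ is a finite system of cocycles with $\nu\le\nu_0$, because $T$ is controlled. This equation is solvable for all large $d$. So each component of $c$ is a coboundary, and there is a solution $F_s'$ with $\nu\le\nu_0$. We have $\widetilde F^d_s=F_s'^{\,d}+\phi^d$ with $\phi^d\in\cH_d$. Elements of $\cP_d$ are leading terms of elements of $\cA_d$, so by modifying $\widetilde F^d$ we may assume that $\phi^d\in\cH'_d$.

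The following gluing equation says that $\{T^d_1,\phi^d\}_0$ is cohomologous to a finite system with $\nu\le\nu_0$. Take the $W_{12}$-component and the coefficient of $\omega$. By \eqref{T1}, $N\phi^d$ is a finite system of weight at most $w(F_0)+s+1$. By lemma \ref{solve}, $\phi$ is a finite system with $\nu\le\nu_0$, and we put $F_s=F_s'+\phi$.

The even part of $\sum F_s$ is the required element.
\end{proof}

We take $\sX$ and $\sZ$ linear, with $\sZ(1)=z$. Subtracting constants, we may assume that they vanish for $d=0$.

\subsection{The PBW property}

\begin{proposition}\label{pbw}
The ordered monomials in the $\sX(a)$ and $\sZ(f)$ form a $\C[\hbar]$-basis of $\sD_\hbar$. Suppose that an element has $\nu\le\nu_0$, and that its expansion contains a monomial with $m$ factors $\sX$, $n$ factors $\sZ$ and leading spatial degree $j$. Then $j+2m+4n\le\nu_0$.
\end{proposition}

\begin{proof}
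The leading term of such a monomial has weight at most $m+2n$ and involves at most $m+n$ points. Its component on $m+n$ points is the symmetrized tensor product of its arguments, which has weight $m+2n$. In a linear combination, consider the monomials with $m+2n$ maximal and, among these, with $m+n$ maximal. Their components on $m+n$ points cannot cancel. This proves linear independence, and it shows that the weight of a combination of leading terms is the largest $m+2n$ which occurs.

Now let $\phi$ be the leading term of a homogeneous element of $\sD_\hbar$. By the description of the top components, $\phi$ is a combination of leading terms of monomials plus a system $\phi'$ in $\cH'$. Since $N\phi=0$, lemma \ref{wheel} gives $\phi'=0$. Subtracting the monomials lowers the leading spatial degree and preserves the bound on $\nu$. The process stops because leading terms are polynomials.
\end{proof}

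Consider the bracket of two generators whose arguments have degrees adding up to $j_0$, and a monomial in its expansion with $j=j_0-2s$. For $s=0$ the only contribution is $\sX([a,b])$ in $\{\sX(a),\sX(b)\}$. For $s\ge1$, lemma \ref{nu} and proposition \ref{pbw} bound $m+2n$. This in turn bounds the degree $j+2n$ of the monomial in the sense of theorem \ref{main}:
\[
\begin{array}{c|c|c|c}
\text{bracket}&m+2n&j+2n&\text{sum of the degrees of the generators}\\ \hline
\{\sX,\sX\}&\le s+1&\le j_0-s+1-m&j_0\\
\{\sZ,\sX\}&\le s+2&\le j_0-s+2&j_0+2\\
\{\sZ,\sZ\}&\le s+3&\le j_0-s+3&j_0+4
\end{array}
\]
So the degree drops strictly, except for the terms with $s=1$, $m=0$, $n=1$ in $\{\sX,\sX\}$. All drops are even. Reordering of monomials terminates, by induction on the grading of $\sD_\hbar$. Hence these degrees define an algebra filtration on $\sD$, and $\gr\sD$ is the enveloping algebra of a central extension of $\lf$ by $A$.

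\subsection{The first correction}

It remains to compute the terms with $s=1$. By the table, evenness and the vanishing at $d=0$, we have
\begin{equation}\label{first}
\{\sX(a),\sX(b)\}=\sX([a,b])+\sX(\pi'(a,b))+\hbar^2\sZ(\kappa(a,b))+(\text{terms with }s\ge2),
\end{equation}
with $\pi':\Lambda^2\lf\to S^2\lf$ and $\kappa:\Lambda^2\lf\to A$.

\begin{proof}[Proof of theorem \ref{main}]
We first take components on two points, both of charge one. Let $\rho_\ell(a)$ be this component of $\sX(a)$ in spatial degree $|a|-2$, and let $T'$ be this component of $T_1$. The gluing equation and \eqref{first} give
\[ \rho_\ell(a)-\rho_{\ell'}(a)=-a\cdot T'_{\ell\ell'},\qquad \delta\rho_\ell=2\pi' .\]
So the class of $2\pi'$ is, up to sign, the image of the class of $T'$ under the $\Ga_2$-equivariant connecting map
\[ H^0\big(\lf,H^1(C_2,\cO)\ot\g^{\ot2}\big)\to H^2\big(\lf,\g[u,v]^{\ot2}\big).\]
By \eqref{rho}, this map sends $\omega(p_1-p_2)\Omega$ to $\pm\varpi$. By \eqref{T1}, the class of $T'$ is a multiple of the average of $\omega(p_1-p_2)\Omega$ over $\Ga_2$. Thus $\pi'$ is cohomologous to $c\pi$ for a constant $c$. Adding to $\sX(a)$ an element of $\sX(S^2\lf)$ of spatial degree $|a|-2$, we arrange that $\pi'=c\pi$. This preserves the bounds in proposition \ref{lift}.

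Next we take components on one point, in the chart $\ell=u$. The first Moyal correction to $\{a,b\}$ is the image of $B(a,b)$ under the symmetrized product \eqref{beta}. The other terms of spatial degree $|a|+|b|-2$ in $\{\sX(a),\sX(b)\}-\sX([a,b])$ form a coboundary. By lemma \ref{nontriv}, the image of
\[ B-\tfrac c2\,\Omega B \]
under \eqref{beta} is therefore cohomologous to $\hbar^2\kappa$. In charge two, this says that $(1-c)$ times the Cartan square component of $B$ is a coboundary. So $c=1$ by lemma \ref{nontriv}. In charge zero it gives
\[ \kappa(a,b)=\beta(1+h^\vee)\langle a,b\rangle+\lambda([a,b]) \]
for a linear map $\lambda$ of degree $-2$. This equation shows that $\lambda([\lf,\lf])\subset A$, so we may take $\lambda:\lf\to A$. We replace $\sX(a)$ by $\sX(a)+\hbar^2\sZ(\lambda(a))$, which again preserves the bounds. Finally we rescale $\sZ$ by the nonzero constant $\beta(1+h^\vee)$ and set $\hbar=1$. Then \eqref{first}, proposition \ref{pbw} and the table give (1) and (2).
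\end{proof}

\subsection{Specialization to instanton moduli spaces}

In the grading of $\sD_\hbar$, the element $\sX(a)$ has degree $|a|+2$ and $\sZ(f)$ has degree $|f|$. After the rescaling, $\sZ(1)=\beta(1+h^\vee)z$.

\begin{theorem}\label{limit}
For all sufficiently large $d$, there is a homomorphism of graded algebras $\sD_\hbar/(z-d)\to\cA_d$ to an even quantization of $\C[M_d]$. It is bijective in degrees less than $d$.
\end{theorem}

\begin{proof}
The map $F\mapsto F^d$ sends $\sD_\hbar/(z-d)$ to the algebra $\mathcal R_d\supset\cA_d$ of invariant global sections of $\cB_d$. In degrees less than $d$, the leading terms of $\mathcal R_d$ lie in $\cP_d$ by lemma \ref{wheel}. So $\mathcal R_d=\cA_d$ in these degrees, and the map is bijective there by the same lemma and proposition \ref{pbw}.

By lemma \ref{fg}, the algebra $\sD$ is finitely generated. Once $d$ exceeds the degrees of a set of generators, the whole image lies in $\cA_d[\hbar^{-1}]\cap\mathcal R_d$. This intersection is $\cA_d$, because $\C[M_d]$ embeds in the ring of functions on the formal neighborhood of $C_d$.
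\end{proof}

\section{Further discussions}\label{further}

\subsection{Presentations and parameters}

We have made explicit only the first correction to the commutation relations. It would be useful to have a closed finite presentation of $\sD(\g,\Ga)$, and to know whether the algebra depends on the chain chosen in proposition \ref{chain}. We have not proved that it is isomorphic to the algebras of \cite{Gu2,GY} in the cases where those are defined. Their additional parameters in type $A$ should correspond to quantizations which are not even. The case $\g=\mathfrak{sl}_2$ was excluded mainly because the uniqueness in (Q2) fails for it.

\subsection{Representations}

By theorem \ref{limit}, every module over $\cA_d/(\hbar-1)$, for large $d$, is a module over $\sD(\g,\Ga)$. Outside type $A$, this is a substitute for the Schur--Weyl functor of \cite{Gu2}. We do not know whether $\sD_\hbar\to\cA_d$ is surjective in all degrees. One can also now ask, for every $\g$, which of the highest weight modules and Weyl modules of the kind considered in \cite{GHL} survive the deformation.

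\end{document}
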